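\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The integrability threshold of Painlev\'e IV]
{The exact growth threshold for the Liouville--Arnold integrability
of the Painlev\'e IV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

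\begin{abstract}
We determine, for all values of the parameters, how fast a meromorphic first
integral $I(y,p,t)$ of the fourth Painlev\'e equation must grow in $t$.
If $I$ is not constant, then for generic fixed $(y,p)$ its Nevanlinna
characteristic satisfies $T(r)/r^2\to d/(2\pi)$, where $d$ is infinite or an
integer not smaller than $2$. Every such integer occurs, and $d$ is finite
exactly when $I$ is a rational function of the Stokes data of the associated
linear system. Thus the Hamiltonian system is non-integrable below the growth
$r^2/\pi$ and integrable at this growth. We also find the exact thresholds in
sectors. This extends Stoyanova's theorem, which excludes first integrals
rational in $t$ when the equation has a rational solution.
\end{abstract}

\maketitle

\section{Introduction}

We consider the fourth Painlev\'e equation $P_{IV}$,
\begin{equation}\label{P4}
\ddot y=\frac{\dot y^2}{2y}+\frac32y^3+4ty^2+2(t^2-a)y+\frac by ,
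\end{equation}
with no restriction on $a,b\in\CC$. Write $a=1-\alpha-2\beta$ and
$b=-2\alpha^2$. Then \eqref{P4} results from eliminating $p$ in
\begin{equation}\label{sys}
\dot y=2yp-y^2-2ty-2\alpha,\qquad \dot p=2yp-p^2+2tp+2\beta .
\end{equation}
With a variable $F$ conjugate to $t$, this becomes the autonomous system of two
degrees of freedom with Hamiltonian
\begin{equation}\label{H}
H=yp^2-y^2p-2typ-2\alpha p-2\beta y+F .
\end{equation}
Integrability in the Liouville--Arnold sense means the existence of a first
integral independent of $H$.

Stoyanova \cite{St1,St2} proved that there is no such meromorphic integral
rational in $t$, provided that $(a,b)$ lies in the countable set for which the
system has a rational solution. Some condition on the dependence on $t$ is
needed. Indeed, the Stokes multipliers $s_n$ of the linear system attached to
$P_{IV}$ give four entire first integrals
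\[
K_j(y,p,t)=1+s_{j+2}s_{j+3},\qquad j\in\ZZ/4\ZZ
\]
(see Section \ref{s:lin}). Our aim is to find, for all $(a,b)$, the exact rate
of growth in $t$ at which non-integrability ends, and to describe the first
integrals which appear there.

Throughout, $U\subset\CC^2$ is a connected open set invariant under the
rotations
\begin{equation}\label{rot}
(y,p)\mapsto(e^{i\theta}y,e^{-i\theta}p),\qquad\theta\in\RR .
\end{equation}
It may be $\CC^2$, or an arbitrarily small ball about the origin. We write
$z=(y,p)$, and call a subset of $U$ \emph{thin} if $yp$ takes at most countably
many values on it. Let $\ell_j$ be the ray $\arg t=\pi/4+j\pi/2$. Let $\Sigma$
be either $\CC$ or a closed sector with vertex $0$ and opening less than $2\pi$
whose sides are not among the $\ell_j$. Put $\Sigma_R=\Sigma\cap\{|t|\ge R\}$,
where $R>0$. A function is called meromorphic on $\Sigma_R$, or on
$U\times\Sigma_R$, if it is meromorphic when $t$ ranges over a connected open
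neighbourhood of $\Sigma_R$. We measure growth by the Ahlfors--Shimizu
characteristic
\[
T_\Sigma(r,\varphi)=\int_R^r\cA_\Sigma(s,\varphi)\frac{ds}s,\qquad
\cA_\Sigma(r,\varphi)=\frac1\pi\iint_{\Sigma_R\cap\{|t|\le r\}}(\varphi^\#)^2,
\qquad \varphi^\#=\frac{|\varphi'|}{1+|\varphi|^2}.
\]
For $\varphi$ meromorphic in the plane, $T_\CC$ is the Nevanlinna
characteristic up to $O(\log r)$ \cite{Ha}. The key theorem is the following.

\begin{theorem}\label{key}
Let $a,b\in\CC$, and let $\Sigma$ contain exactly $m$ of the four rays $\ell_j$.
\begin{enumerate}
\item If $m\le1$, one of the non-constant entire first integrals $K_j$ is
bounded on $\Sigma$, locally uniformly in $z$.
\item Let $m\ge2$, and let $I$ be a non-constant first integral of \eqref{sys}
meromorphic on $U\times\Sigma_R$. Then the limit
\[
\tau_\Sigma(I)=\lim_{r\to\infty}r^{-2}\,T_\Sigma(r,I(z,\cdot))\in(0,\infty]
\]
exists and has the same value for all $z\in U$ outside a thin set. It is finite
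if and only if $I$ is a rational function of $K_0$ and $K_1$. Its least possible
value is $2^{m-4}/\pi$.
\end{enumerate}
\end{theorem}

We call $\tau_\CC(I)$ the \emph{type} of $I$. Our main theorem gives all its
finite values.

\begin{theorem}\label{main}
Let $a,b\in\CC$, and let $I$ be a non-constant first integral of \eqref{sys}
meromorphic on $U\times\{|t|\ge R\}$. There is $d(I)\in\{2,3,\dots,\infty\}$
such that, for all $z\in U$ outside a thin set,
\[
\lim_{r\to\infty}\frac{T_\CC(r,I(z,\cdot))}{r^2}=\frac{d(I)}{2\pi}.
\]
We have $d(I)<\infty$ if and only if $I\in\CC(K_0,K_1)$. Every integer $d\ge2$
occurs, and $d(K_j)=2$.
\end{theorem}

In particular, no non-constant first integral $I(y,p,t)$ on this domain is
meromorphic at $t=\infty$ or has order less than $2$ in $t$. A first integral of
finite type extends meromorphically to $\CC^3$. For the autonomous system we
obtain

\begin{theorem}\label{LA}
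Let $a,b\in\CC$.
\begin{enumerate}
\item Let $D$ be a domain in the $F$-plane. A first integral of the Hamiltonian
system \eqref{H} which is rational in $t$, with coefficients meromorphic on
$U\times D$, is a rational function of $H$.
\item A first integral independent of $H$ and meromorphic for $z\in U$,
$F\in\CC$, $|t|\ge R$ has type at least $1/\pi$ on all but countably many levels
$H=E$. The bound is attained: $H$ and $K_0$ are independent entire first
integrals in involution, and $K_0$ has type $1/\pi$.
\end{enumerate}
\end{theorem}

Noumi and Okamoto \cite{NO} proved the irreducibility of $P_{IV}$.
\.Zo\l\k{a}dek and Filipuk \cite{ZF} excluded additional algebraic first
integrals for all parameters. Stoyanova \cite{St1,St2} and Acosta-Hum\'anez,
van der Put and Top \cite{APT} applied the Morales--Ramis--Sim\'o theory
\cite{MRS} along rational solutions. Casale and Davy \cite{CD} showed that the
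Galois groupoid is maximal for very general parameters. Recently Nogueira and
Reis \cite{NR} proved, for all parameters, that the trajectories are not tangent
to an algebraic foliation of codimension one, even on a finite cover. These
results concern objects which are algebraic in $t$. Theorem \ref{LA}(1) is of
the same kind, and we include it to show that the non-integrability theorems of
\cite{St1,St2} are contained in ours. Our contribution is the treatment of
arbitrary transcendental dependence on $t$, with sharp constants and a
classification.

Several of our tools are known. The linear system is that of Jimbo and Miwa
\cite{JM}. Its monodromy surface is described in \cite{Ka,vPS}, and presentations
of such surfaces by two quadrics are studied in \cite{JMR}. Comparison with the
parabolic cylinder system is a standard step of the isomonodromy method
\cite{FIKN,IK}. Sectorial normal forms at infinity, which explain
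Theorem \ref{key}(1), are constructed in \cite{Bi}. For $P_V$ they are related to
the monodromy surface by Klime\v s \cite{Kl} and by Paul and Ramis \cite{PR}. We
prove the relations and uniform estimates that we need.

The argument uses no particular solution. Near $\ell_j$, for fixed $z$, the
integral $K_j$ tends to a constant, while $C_j=K_jK_{j+1}-1$ behaves like
$e^{\pm t^2}$. A return map shows that any first integral is a function of
$K_j$ and $C_j$ there, and its growth measures its degree in $C_j$. Two
consecutive rays then force it to be rational in both variables.

Section 2 contains the preliminaries. Theorem \ref{key} is proved in Section 3,
and Theorems \ref{main} and \ref{LA} in Section 4.

\section{Preliminaries}

\subsection{Rationality and spherical area}

We denote by $\cM(V)$ the field of meromorphic functions on a domain $V$. The
first lemma is classical (Kronecker, Hurwitz).

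\begin{lemma}\label{kron}
\begin{enumerate}
\item If $L\subset L'$ are fields, then $L((x))\cap L'(x)=L(x)$.
\item A meromorphic function $g(x_1,x_2)$ on a bidisc $V_1\times V_2$ which lies
both in $\cM(V_1)(x_2)$ and in $\cM(V_2)(x_1)$ is rational.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $g\in L((x))$, the equation $Qg=P$ in polynomials of bounded degree is a
homogeneous linear system over $L$. If it has a non-zero solution over $L'$, it
has one over $L$.

(2) By the second assumption, the Laurent coefficients of $g$ in $x_2$ at a
point of $V_2$ lie in $\CC(x_1)$. Apply (1) to $\CC(x_1)\subset\cM(V_1)$.
\end{proof}

Let $V$ be a disc or $\CC$, and let $f(k,C)$ be meromorphic on $V\times\CC^*$.
If $f\in\cM(V)(C)$, let $\deg f$ be its degree as a rational function of $C$,
which is $0$ when $f$ does not depend on $C$. Otherwise put $\deg f=\infty$.

\begin{lemma}\label{fibre}
All but countably many $k\in V$ have the following properties. The function $f$
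is a holomorphic map to $\PP^1$ near $\{k\}\times\CC^*$, and near
$\{k\}\times\PP^1$ if $\deg f<\infty$. Moreover $f(k,\cdot)\not\equiv\infty$ and
\[
\frac1\pi\iint_{\CC^*}\bigl(f(k,\cdot)^\#\bigr)^2=\deg f .
\]
\end{lemma}

We call these values of $k$ \emph{good} for $f$.

\begin{proof}
The indeterminacy points of $f$ are isolated, and its polar set contains at most
countably many fibres $\{k\}\times\CC^*$. Discard the corresponding $k$. If
$\deg f<\infty$, write $f$ as a quotient of coprime polynomials in $C$. It is
then enough to discard the zeros and poles of their non-zero coefficients and of
their resultant.

Let $\deg f=\infty$, and suppose that $f(k,\cdot)$ is rational for uncountably
many $k$. For some $n$, uncountably many of these functions have degree at most
$n$. The Wronskian with respect to $C$ of $1,C,\dots,C^n,f,Cf,\dots,C^nf$ then
vanishes on uncountably many fibres, hence identically. These functions are
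therefore linearly dependent over $\cM(V)$, which is a contradiction. So for all
but countably many $k$ the function $f(k,\cdot)$ is not rational, and the
integral is infinite by Picard's theorem.
\end{proof}

\subsection{The linear system and its Stokes multipliers}\label{s:lin}

Consider
\begin{equation}\label{lin}
\frac{d\psi}{d\lambda}=A\psi,\qquad A=\lambda\sigma+N+\frac B{\lambda-t},\qquad
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
N=\begin{pmatrix}0&u\\v&0\end{pmatrix},
\end{equation}
where $B$ has trace zero. Put
\[
\nu=\frac{uv}2,\qquad \kappa=B_{11},\qquad \vartheta=\nu+\kappa,\qquad
\ep_n=(-1)^n,\qquad q_n=e^{2\pi i\ep_n\vartheta}.
\]
We use the standard existence theorem at an irregular singular point
\cite{FIKN,Si}. For each $n\in\ZZ$ there is a unique solution $\psi_n$, on the
universal cover of $|\lambda|>|t|$, such that
\begin{equation}\label{psi}
\psi_n=\begin{cases}
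e^{\lambda^2/2}\lambda^{\vartheta}(e_1+o(1)),&n\text{ odd},\\
e^{-\lambda^2/2}\lambda^{-\vartheta}(e_2+o(1)),&n\text{ even},
\end{cases}
\qquad \lambda\to\infty,\quad
\Bigl|\arg\lambda-\frac{n\pi}2\Bigr|<\frac{3\pi}4 .
\end{equation}
Here $e_1,e_2$ is the standard basis. The solution depends holomorphically on
$(N,B,t)$, and \eqref{psi} is locally uniform in these parameters. It is
recessive for $|\arg\lambda-n\pi/2|<\pi/4$, so it is determined by its behaviour
on any one ray of that sector.

The Wronskians $W_{n,l}=\det(\psi_n,\psi_l)$ do not depend on $\lambda$ and are
entire in $(N,B,t)$. By \eqref{psi}, $W_{n,n+1}=-\ep_n$. Hence there are Stokes
multipliers $s_n$ with
\begin{equation}\label{stokes}
\psi_{n+1}=\psi_{n-1}+s_n\psi_n .
\end{equation}
The monodromy operator $(M\psi)(\lambda)=\psi(\lambda e^{2\pi i})$ has
determinant $1$, and \eqref{psi} and \eqref{stokes} give
\begin{equation}\label{mon}
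M\psi_{n+4}=q_n^{-1}\psi_n,\qquad s_{n+4}=q_n^2s_n .
\end{equation}
Thus
\[
K_j=1+s_{j+2}s_{j+3},\qquad C_j=K_jK_{j+1}-1
\]
depend only on $j$ modulo $4$. Note that
$C_j=s_{j+3}(s_{j+2}+s_{j+4}+s_{j+2}s_{j+3}s_{j+4})$. Iterating \eqref{stokes},
we find
\begin{equation}\label{KW}
K_j=\ep_jW_{j+1,j+4},\qquad C_j=-W_{j+2,j+4}\,W_{j+1,j+5}.
\end{equation}

\subsection{The $P_{IV}$ equation as an isomonodromic system}

Put $h=yp$. Along \eqref{sys},
\begin{equation}\label{hdot}
\dot h=y(h+2\beta)+p(h-2\alpha).
\end{equation}
In \eqref{lin} take
\begin{equation}\label{NB}
u=1,\qquad v=h-2\alpha,\qquad
B=\frac12\begin{pmatrix}-h-\beta&p\\-y(h+2\beta)&h+\beta\end{pmatrix}.
\end{equation}
Then $\vartheta=-\alpha-\beta/2$ is constant and $B$ has eigenvalues
$\pm\beta/2$. So $M$ has trace $\mu=2\cos\pi\beta$.

\begin{proposition}\label{rel}
The $K_j$ are entire first integrals of \eqref{sys}. They satisfy
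\begin{gather}
K_{j-1}K_{j+1}=\mu q_j+q_j^2(1-K_j-K_{j+2}),\label{quad}\\
C_{j-1}C_j=P_j(K_j),\qquad P_j(k)=(1-k)(1-\mu q_jk+q_j^2k^2).\label{exch}
\end{gather}
\end{proposition}

\begin{proof}
Let $\widetilde A=-B/(\lambda-t)-p\sigma/2$. By \eqref{sys} and \eqref{hdot},
\[
\dot N=[\sigma,B]-\tfrac p2[\sigma,N],\qquad
\dot B=[(t-\tfrac p2)\sigma+N,B].
\]
These equations say that
$\dot A-\partial_\lambda\widetilde A+[A,\widetilde A]=0$. Hence, along a
trajectory, $\dot\psi_n-\widetilde A\psi_n$ solves \eqref{lin}. By \eqref{psi},
which can be differentiated in $t$ by Cauchy's estimate, this solution is
$-\ep_np\,\psi_n/2$. Since $\widetilde A$ has trace zero, $W_{n,l}$ is constant
when $n-l$ is odd. By \eqref{KW}, $K_j$ is a first integral.

Compute the trace of $M$ in the basis $\psi_{j+4},\psi_{j+5}$. By \eqref{mon},
\[
\mu W_{j+4,j+5}=q_j^{-1}W_{j,j+5}-q_jW_{j+1,j+4}.
\]
By \eqref{stokes}, $W_{j,j+5}=-\ep_j(K_{j-1}K_{j+1}+s_{j+1}s_{j+4})$, and by
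\eqref{mon}, $s_{j+1}s_{j+4}=q_j^2(K_{j+2}-1)$. This gives \eqref{quad}. With
$j+1$ in place of $j$, \eqref{quad} reads
$K_{j-1}+K_{j+1}=1+\mu q_j-q_j^2K_jK_{j+2}$. Substituting both relations into
\[
C_{j-1}C_j=K_j^2K_{j-1}K_{j+1}-K_j(K_{j-1}+K_{j+1})+1
\]
gives \eqref{exch}.
\end{proof}

\section{Non-integrability of the Painlev\'e IV equation in a sector}

\subsection{The Stokes data for large $t$}

Let $S_j$ be the open half-plane bisected by $\ell_j$. By a closed subsector of
$S_j$ we mean a closed sector contained in $S_j\cup\{0\}$. Put
\[
k_j(h)=e^{-\ep_j\pi i(h-2\alpha)}.
\]

\begin{proposition}\label{asy}
Let $t\to\infty$ in a closed subsector of $S_j$. Uniformly for $(y,p)$ in compact
sets,
\[
K_j\to k_j(yp),\qquad |C_j|\le|t|^{O(1)}\bigl|e^{\ep_jt^2}\bigr|,\qquad
|C_{j-1}|\le|t|^{O(1)}\bigl|e^{-\ep_jt^2}\bigr| .
\]
\end{proposition}

\begin{proof}
We prove this for all systems \eqref{lin} with $(N,B)$ in a compact set, the
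limit being $e^{-\ep_j\pi iuv}$. Substitute $\lambda=i\tilde\lambda$,
$t=i\tilde t$ and exchange the components of $\psi$. The new system has the same
form, with $\tilde u\tilde v=-uv$. The solution $\psi_{n+1}$ becomes
$\tilde\psi_n$ times a factor which depends only on the parity of $n$, so
$K_{j+1}=\widetilde K_j$. It therefore suffices to treat $j=0$.

Fix $0<\delta<\delta'<\pi/4$, and let $-\delta\le\arg t\le\pi/2+\delta$. The
constants below do not depend on $(N,B,t)$.

\smallskip
\emph{Step 1: four rays.} Let $\Gamma_1,\dots,\Gamma_4$ be the rays
\[
\arg\lambda=\frac\pi2+\delta',\qquad \pi,\qquad \frac{3\pi}2,\qquad
2\pi-\delta'.
\]
On them $|\lambda-t|\ge c(|\lambda|+|t|)$ with $c>0$. They lie in the simply
connected domain $\Omega=\CC\setminus\{st:s\ge1\}$. We continue
$\psi_1,\dots,\psi_4$ to $\Omega$ from the sheet
$\arg t<\arg\lambda<\arg t+2\pi$, and we take $\arg(\lambda-t)$ in the same
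interval.

Let $Y$ be the off-diagonal part of $A$ and let $Z=-\sigma Y/(2\lambda)$. On the
four rays, for $|\lambda|\ge1$,
\[
\lambda[\sigma,Z]=-Y,\qquad YZ=\nu\sigma/\lambda+O(\lambda^{-2}),\qquad
Z=O(\lambda^{-1}),\qquad Z'=O(\lambda^{-2}).
\]
So for $|\lambda|\ge\rho$, with $\rho$ a large constant, the substitution
$\psi=(1+Z)\chi$ gives
\[
\chi'=\Bigl(\frac{\cE'}{\cE}\sigma+\mathcal R\Bigr)\chi,\qquad
\cE=e^{\lambda^2/2}\lambda^\nu(\lambda-t)^\kappa,\qquad
\mathcal R=O(\lambda^{-2}).
\]
If $\rho$ is large enough, $|\cE|$ decreases along $\Gamma_n$ for odd $n$ and
increases for even $n$. For odd $n$ put $\chi=\cE x$ and solve by iteration
\[
x(\lambda)=e_1-\int_\lambda^\infty
\diag\bigl(1,\cE(s)^2/\cE(\lambda)^2\bigr)\mathcal R(s)x(s)\,ds .
\]
The kernel is $O(s^{-2})$, so $x=e_1+O(1/\lambda)$. Even $n$ is treated in the
same way, with $\chi=\cE^{-1}x$. By uniqueness of recessive solutions, on
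$\Gamma_n\cap\{|\lambda|\ge\rho\}$ we have
\begin{equation}\label{unif}
\psi_n=\cE\,(e_1+O(1/\lambda))\quad(n=1,3),\qquad
\psi_n=\cE^{-1}(e_2+O(1/\lambda))\quad(n=2,4).
\end{equation}

\smallskip
\emph{Step 2: the limit of $K_0$.} Let $\gamma$ be the value of
$(\lambda-t)^\kappa$ at $\lambda=0$, and put $\hat\psi_n=\gamma^{\ep_n}\psi_n$.
On compact sets of the $\lambda$-plane, $(\lambda-t)^\kappa/\gamma\to1$ and
$B/(\lambda-t)\to0$. By \eqref{unif} and the differential equation, the
$\hat\psi_n$ are bounded on such sets. Since $|\gamma|^{\pm1}\le|t|^{O(1)}$,
\begin{equation}\label{W13}
|W_{1,3}|+|W_{2,4}|\le|t|^{O(1)}.
\end{equation}
Take a sequence $t\to\infty$ along which $(N,B)$ converges. By \eqref{unif},
every limit point of $\hat\psi_n$ is the solution $\psi_n^0$ of the limit system,
which is \eqref{lin} with $B=0$. That system has trivial monodromy, so
\eqref{mon} gives $\psi^0_4=e^{-2\pi i\nu}\psi^0_0$. Hence
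\[
K_0=\det(\hat\psi_1,\hat\psi_4)\longrightarrow
e^{-2\pi i\nu}\det(\psi^0_1,\psi^0_0)=e^{-\pi iuv}.
\]
The sequence was arbitrary, so the convergence is uniform.

\smallskip
\emph{Step 3: approaching the pole.} Put $\zeta=\lambda^2$, and use the square
root defined for $-\pi/2<\arg\zeta<3\pi/2$. For $n=4$ start at the point of
$\Gamma_4$ with $\re\zeta=2|t|^2$. For $n=1$ start at the point of $\Gamma_1$
with $\re\zeta=-2|t|^2$. At the starting point \eqref{unif} gives
$|\psi_n|\le|t|^{O(1)}e^{-|t|^2}$.

In the $\zeta$-plane, move vertically to $\im\zeta=2|t|^2$, then horizontally to
$\re\zeta=\re t^2$, and then down to $t^2+i$. This path avoids the negative
imaginary axis, has length $O(|t|^2)$, and satisfies $|\zeta|\asymp|t|^2$. In
the $\lambda$-plane it ends at $\lambda_*=t+i/(2t)+O(t^{-3})$. Along it
\[
\int\frac{|d\lambda|}{|\lambda|}=O(1),\qquad
\int\frac{|d\lambda|}{|\lambda-t|}
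=O\Bigl(\int\frac{|d\zeta|}{|\zeta-t^2|}\Bigr)=O(\log|t|).
\]
The substitution $\psi=(1-\sigma N/(2\lambda))\chi$ turns $A$ into
$\lambda\sigma+O(|\lambda|^{-1}+|\lambda-t|^{-1})$. For the Euclidean norm it
follows that
\[
d\log|\chi|\le\tfrac12|d\re\zeta|
+O(|\lambda|^{-1}+|\lambda-t|^{-1})\,|d\lambda| .
\]
Since $\re\zeta$ is monotone along the path, integration gives
\[
|\psi_4(\lambda_*)|\le|t|^{O(1)}\bigl|e^{-t^2/2}\bigr|,\qquad
|\psi_1(\lambda_*)|\le|t|^{O(1)}\bigl|e^{t^2/2}\bigr| .
\]

The circle about $t$ through $\lambda_*$ has length $O(1/|t|)$, and $A=O(|t|)$
on it. Continuation around this circle therefore multiplies $\psi(\lambda_*)$ by
a bounded matrix. The group $\pi_1(\CC\setminus\{t\})$ is cyclic, so this
continuation is $M$ on every sheet. Hence
$\det(M\psi,\psi)=O(|\psi(\lambda_*)|^2)$ for every solution $\psi$. By
\eqref{mon},
\[
W_{0,4}=q_0\det(M\psi_4,\psi_4),\qquad W_{1,5}=q_0\det(M\psi_1,\psi_1).
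\]
As $C_{-1}=-W_{1,3}W_{0,4}$ and $C_0=-W_{2,4}W_{1,5}$, the two bounds follow from
\eqref{W13}.
\end{proof}

We return to \eqref{NB}. Call $z=(y,p)$ \emph{regular} if
$yp\notin\{0,2\alpha,-2\beta\}+2\ZZ$. The other points form a thin set. Since
$q_jk_j(h)=e^{-\ep_j\pi i(h+\beta)}$, a point is regular exactly when
$P_j(k_j(yp))\ne0$.

On $S_j$ we use the coordinate $\xi=\ep_jt^2$. It maps $S_j$ onto the plane cut
along the negative imaginary axis, and it maps $\ell_j$ onto the positive
imaginary axis.

\begin{lemma}\label{log}
Let $z$ range over a small ball about a regular point, and let $t\to\infty$ in a
closed subsector of $S_j$. Then $C_j$ has a holomorphic logarithm $w_j$, and
uniformly
\begin{gather*}
w_j=\xi+O(\log^2|\xi|),\qquad \partial_\xi w_j=1+o(1),\\
\partial_pw_j=O(\log|\xi|),\qquad \partial_\xi K_j=O(1/|\xi|).
\end{gather*}
The functions $K_j$ and $C_j$ are functionally independent.
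\end{lemma}

\begin{proof}
Work in a slightly larger ball and sector. By \eqref{exch}, $|C_{j-1}C_j|$ is
bounded below for large $t$. The two upper bounds of Proposition \ref{asy} then
give $C_j\ne0$ and $\re(w_j-\xi)=O(\log|\xi|)$.

If $g$ is holomorphic in a disc of radius $\rho$, then $|g'|\le2\sup|\re g|/\rho$
at the centre. Apply this to $w_j-\xi$, with $\rho\asymp|\xi|$ in the variable
$\xi$ and $\rho\asymp1$ in $y$ and $p$. We get
$\partial_\xi w_j-1=O(|\xi|^{-1}\log|\xi|)$ and
$\partial_yw_j,\partial_pw_j=O(\log|\xi|)$. Integration gives the estimate for
$w_j$. Cauchy's estimate gives the bound on $\partial_\xi K_j$, and also
$\partial_pK_j\to y\,k_j'(yp)$. So the Jacobian
$\partial(K_j,w_j)/\partial(p,\xi)$ tends to $y\,k_j'(yp)\neq0$.
\end{proof}

\subsection{First integrals near one ray}

We use the convex sets
\[
\Pi(\eta,L)=\{\xi:\ \im\xi>L,\ |\re\xi|<\eta\im\xi\}.
\]
Each of them meets every vertical line in an upward half-line.

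\begin{proposition}\label{desc}
Let $Q\subset\Sigma$ be a closed subsector of $S_j$ with $\ell_j$ in its
interior. Let $I$ be a first integral meromorphic on $U\times\Sigma_R$, and let
$z_0=(y_0,p_0)\in U$ be regular. There are a disc $V$ about $k_j(y_0p_0)$ and a
meromorphic function $f_j$ on $V\times\CC^*$ such that
\[
I=f_j(K_j,C_j)
\]
for all $z$ in a neighbourhood of $z_0$ and all sufficiently large $t\in Q$.
\end{proposition}

\begin{proof}
\emph{Coordinates on a transversal.} Choose $\eta>0$ so that $\Pi(3\eta,0)$
corresponds to a part of $Q$. Choose a small $\rho>0$ so that
$p\mapsto k_j(y_0p)$ is injective for $|p-p_0|\le\rho$. Let $V$ be a disc about
$k_j(y_0p_0)$ whose closure lies in the image of $|p-p_0|<\rho$.

For large $L$ and $(k,\xi)\in V\times\Pi(3\eta,L)$, Rouch\'e's theorem gives a
unique solution $p=p(k,\xi)$ of $K_j(y_0,p,t)=k$ with $|p-p_0|<\rho$. It is
holomorphic. After substituting it, we still have $w_j=\xi+O(\log^2|\xi|)$,
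uniformly in $k$. If $L$ is large, this function of $\xi$ has derivative close
to $1$ on $\Pi(2\eta,2L)$, so it is injective there. By Rouch\'e's theorem its
image contains $\Pi=\Pi(\eta,3L)$.

Thus $(K_j,w_j)$ maps an open subset $\mathcal T$ of the plane $y=y_0$
biholomorphically onto $V\times\Pi$. The set $\mathcal T$ contains all points of
this plane with $p$ close to $p_0$, $|\re\xi|\le1$ and $\im\xi$ large. Since
$K_j$ and $w_j$ are first integrals, $\mathcal T$ is transversal to the flow.
Hence $I=g(K_j,w_j)$ near $\mathcal T$, with $g$ meromorphic on $V\times\Pi$.

\smallskip
\emph{The return map.} For bounded $(y,p)$, equations \eqref{sys} and
\eqref{hdot} give
\[
\frac{dy}{d\xi}=-\ep_jy+O(1/t),\qquad \frac{dp}{d\xi}=\ep_jp+O(1/t),\qquad
\frac{dh}{d\xi}=O(1/t).
\]
Take the solution equal to $z_0$ at $\xi=iL'$, and let $L'\to+\infty$. As a
function of $s=\xi-iL'$, it converges to $(y_0e^{-\ep_js},p_0e^{\ep_js})$
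uniformly near the segment $[0,2\pi i]$. Since $U$ is invariant under
\eqref{rot}, the solution stays in $U$ on a fixed neighbourhood of this segment.
By Rouch\'e's theorem it meets $y=y_0$ again at some $s=2\pi i+o(1)$. At that
point $p=p_0+O(1/t)$, by the equation for $h$.

Both ends of this arc lie in $\mathcal T$. By Lemma \ref{log}, the values of
$w_j$ at the two ends differ by $2\pi i+o(1)$. The values of $C_j$ are equal, so
for large $L'$ the difference is exactly $2\pi i$. The holonomy map of
$\mathcal T$ along the arc preserves $K_j$, $C_j$ and $I$. It is therefore
$(k,w)\mapsto(k,w+2\pi i)$, and $g(k,w+2\pi i)=g(k,w)$ on an open set, hence on
all of $V\times\Pi$. So $g(k,w)=f_j(k,e^w)$ with $f_j$ meromorphic on
$V\times\CC^*$.

For $z$ near $z_0$ and large $t\in Q$ we have $(K_j,C_j)\in V\times\CC^*$. The
identity $I=f_j(K_j,C_j)$ extends to this connected set by analytic continuation.
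\end{proof}

\begin{proposition}\label{count}
Let $Q$ be a closed subsector of $S_j$ with $\ell_j$ in its interior. Let $f$ be
meromorphic on $V\times\CC^*$. Let $z=(y,p)$ be regular, and assume that
$k=k_j(yp)$ is good for $f$. Then $\varphi(t)=f(K_j(z,t),C_j(z,t))$ is
meromorphic for large $t\in Q$, and
\[
\lim_{r\to\infty}\frac{\cA_Q(r,\varphi)}{r^2}=\frac{\deg f}{2\pi}.
\]
\end{proposition}

\begin{proof}
Spherical area is conformally invariant, so we may work in the variable $\xi$,
with $|\xi|\le r^2$. By Lemma \ref{log}, $w=w_j(z,\cdot)$ is injective on some
$\Pi=\Pi(\eta,L)$. Fix $\Lambda>0$. For large $n$ the image $w(\Pi)$ contains the
unit neighbourhood of the rectangle
\[
\Delta_n=\{|\re w|\le\Lambda,\ 2\pi n\le\im w\le2\pi(n+1)\}.
\]
On this neighbourhood $\varphi=f(K_j,e^w)$, and $K_j\to k$ uniformly as
$n\to\infty$. In particular the curve $t\mapsto(K_j,C_j)$ is not contained in the
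polar set of $f$, so $\varphi$ is meromorphic. The contribution of $\Delta_n$ to
$\cA_Q$ tends to
\[
a_\Lambda=\frac1\pi\iint_{e^{-\Lambda}\le|C|\le e^\Lambda}
\bigl(f(k,\cdot)^\#\bigr)^2 .
\]
The range $|\xi|\le r^2$ corresponds to $(1+o(1))r^2/(2\pi)$ rectangles. Their
total contribution is thus $(a_\Lambda+o(1))r^2/(2\pi)$. Since
$a_\Lambda\to\deg f$ as $\Lambda\to\infty$, this proves the lower bound and
settles the case $\deg f=\infty$.

Let $\deg f<\infty$. Then $f$ is Lipschitz near $\{k\}\times\PP^1$ for the
spherical metric. By Lemma \ref{log}, in the variable $\xi$,
\[
\varphi^\#=O\bigl(|\xi|^{-1}+e^{-|\re w|}\bigr).
\]
The first term contributes $O(\log r)$ to the area. Outside $\Pi$ we have
$|\re w|\ge c|\xi|$ for large $\xi$, so there the second term contributes $O(1)$.
On $\Pi\cap\{|\re w|\ge\Lambda\}$, integration in the variable $w$ shows that it
contributes $O(e^{-2\Lambda}r^2)$, with a constant independent of $\Lambda$.
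Hence
\[
\limsup_{r\to\infty}r^{-2}\cA_Q(r,\varphi)\le\frac{a_\Lambda}{2\pi}
+O(e^{-2\Lambda}),
\]
and we let $\Lambda\to\infty$.
\end{proof}

\subsection{Rational functions of the Stokes data}

Let $\cK=\CC(K_0,K_1,K_2,K_3)$. By \eqref{exch} and Lemma \ref{log}, for every
$j$,
\[
\cK=\CC(K_j,K_{j+1})=\CC(K_j,C_j),
\]
and in each case the two generators are algebraically independent. For
$I\in\cK$ let $d_j=d_j(I)$ be the degree of $I$ over $\CC(K_j)$ as a rational
function of $C_j$. One may equally use $K_{j+1}$ or $K_{j-1}$ as the variable.

\begin{lemma}\label{deg}
Let $I\in\cK$ be non-constant. Then $d_0+d_2=d_1+d_3$. Either all the $d_j$ are
positive, or $I$ is a rational function of a single $K_j$. If in the latter case
its degree is $n$, then
\[
(d_j,d_{j+1},d_{j+2},d_{j+3})=(0,n,2n,n).
\]
\end{lemma}

\begin{proof}
Regard $\cK$ as a function field in one variable over $\CC(I)$. If $d_j>0$, then
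$d_j=[\cK:\CC(I,K_j)]$. If $d_j=0$, then $K_j$ is algebraic over $\CC(I)$. In
both cases $d_j$ is the degree over $\CC(I)$ of the polar divisor of $K_j$.

Fix a place, and let $n_j\ge0$ be the order of the pole of $K_j$ there. Gauss's
lemma for the polynomial $(x-K_j)(x-K_{j+2})$ shows that $n_j+n_{j+2}$ is the
largest pole order in the $\CC$-span of $1$, $K_j+K_{j+2}$ and $K_jK_{j+2}$. By
\eqref{quad}, this span is the same for $j=0$ and $j=1$. So $n_0+n_2=n_1+n_3$,
and summation over the places gives the first claim.

If $d_j=0$, then $I\in\CC(K_j)$. If its degree is $n$, then $d_{j\pm1}=n$, and
the first claim gives $d_{j+2}=2n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
If $m\le1$, then $\Sigma$ is a closed subsector of some $S_j$, and (1) follows
from Proposition \ref{asy}. Let $m\ge2$. Then $\Sigma$ contains two consecutive
rays $\ell_j,\ell_{j+1}$ and the quadrant between them.

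\smallskip
\emph{The case $I\notin\cK$.} Let $z_0\in U$ be regular. Apply
Proposition \ref{desc} to $j$ and to $j+1$, with two sectors which both have the
bisector of this quadrant in their interior. On a non-empty open set we get
\[
I=f_j(K_j,C_j)=f_{j+1}(K_{j+1},C_{j+1}).
\]
Choose a point of this set where $(K_j,K_{j+1})$ is a submersion. By
\eqref{exch}, on a small bidisc about its image,
\[
f_j(x_1,\,x_1x_2-1)=f_{j+1}\Bigl(x_2,\,\frac{P_{j+1}(x_2)}{x_1x_2-1}\Bigr).
\]
If $\deg f_j$ and $\deg f_{j+1}$ were both finite, this function would be
rational by Lemma \ref{kron}(2). Analytic continuation would then give
$I\in\cK$. So one of the two degrees is infinite.

By Lemma \ref{fibre} and Proposition \ref{count},
$r^{-2}\cA_\Sigma(r,I(z,\cdot))\to\infty$ for all $z$ near $z_0$ outside a thin
set. The same follows for $T_\Sigma$. Countably many such neighbourhoods cover
the regular points of $U$. Hence $\tau_\Sigma(I)=\infty$.

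\smallskip
\emph{The case $I\in\cK$.} For every $j$ we have $I=f_j(K_j,C_j)$, where $f_j$ is
rational and $\deg f_j=d_j$. For $z$ outside a thin set,
Proposition \ref{count} gives $\cA_Q(r,I(z,\cdot))=(d_j+o(1))r^2/(2\pi)$ for
every closed subsector $Q$ of $S_j$ with $\ell_j$ in its interior. Comparing a
wide $Q$ with a narrow one, we see that a closed sector containing none of the
four rays contributes $o(r^2)$. Divide $\Sigma$ into sectors of these two kinds
and integrate. This gives
\begin{equation}\label{type}
\tau_\Sigma(I)=\frac1{4\pi}\sum_{\ell_j\subset\Sigma}d_j(I).
\end{equation}
The sum runs over $m$ consecutive indices. By Lemma \ref{deg} it is at least
$1$, $2$, $4$ for $m=2,3,4$ respectively. Equality holds for $I=K_j$ with
$\ell_j\subset\Sigma$, where for $m=3$ we take the middle ray.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{LA}}

\begin{proof}[Proof of Theorem \ref{main}]
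Apply Theorem \ref{key} with $\Sigma=\CC$. If $I\notin\cK$, then $d(I)=\infty$.
If $I\in\cK$, then \eqref{type} and Lemma \ref{deg} give
\[
d(I)=d_0+d_2=d_1+d_3\ge2 .
\]
In particular $d(K_j^n)=2n$ for $n\ge1$. For the odd values, rewrite \eqref{exch}
with $j=1$ as
\[
K_0-1=\frac{(1-K_1)(K_2-\mu q_1+q_1^2K_1)}{K_1K_2-1},
\]
and put, for $n\ge1$,
\[
I_n=\frac{K_1(K_0-1)^n}{1-K_1}
=\frac{K_1(1-K_1)^{n-1}(K_2-\mu q_1+q_1^2K_1)^n}{(K_1K_2-1)^n}.
\]
The first expression gives $d_0=1$. The second is in lowest terms over
$\CC(K_2)$ and gives $d_2=2n$. Thus $d(I_n)=2n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LA}]
In the coordinates $(y,p,t,H)$ the Hamiltonian system is \eqref{sys}, with $H$
as a parameter. A first integral independent of $H$ therefore restricts to a
non-constant meromorphic first integral of \eqref{sys} on all but countably many
levels. So the bound in (2) follows from Theorem \ref{main}. The first integral
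$K_0$ is non-constant and does not involve $F$. It is thus independent of $H$
and in involution with it, and $d(K_0)=2$.

For (1), put $L=\cM(U)$ and $L'=\cM(U\times D)$. In the coordinates $(y,p,t,F)$
the Hamiltonian vector field is $2tX_1+X_0+2h\partial_F+\partial_t$, where
\[
X_1=p\partial_p-y\partial_y,\qquad
X_0=(2h-y^2-2\alpha)\partial_y+(2h-p^2+2\beta)\partial_p .
\]
Expand a first integral $J\in L'(t)$ at infinity as
$J=\sum_{n\ge0}c_nt^{l-n}$, with $c_n\in L'$. Then
\[
X_1c_0=0,\qquad 2X_1c_1+X_0c_0+2h\,\partial_Fc_0=0 .
\]
Put $g=y\partial_yc_0=p\partial_pc_0$. Both $g$ and $\partial_Fc_0$ are
annihilated by $X_1$, and by \eqref{hdot}
\[
X_0c_0=\frac gh\bigl(y(h+2\beta)+p(h-2\alpha)\bigr).
\]
Almost every orbit of \eqref{rot} in $U\times D$ avoids $h=0$ and the poles of
$c_0$ and $c_1$. On such an orbit $g$, $h$ and $\partial_Fc_0$ are constant,
while $y$, $p$ and $X_1c_1$ have mean zero. Averaging gives $\partial_Fc_0=0$.

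So $\partial_FJ$ has degree at most $l-1$ in $t$. It is again a first integral,
because $\partial_F$ commutes with the vector field. By induction
$\partial_F^{n+1}c_n=0$ for all $n$, that is, $c_n\in L[F]$.
Lemma \ref{kron}(1) now gives $J\in L(F)(t)=L(t)(H)$.

Write $J=P(H)/Q(H)$ with coprime polynomials over $L(t)$ and $Q$ monic. Let a dot
denote differentiation of the coefficients along \eqref{sys}. From
$\dot PQ=P\dot Q$ we see that $Q$ divides $\dot Q$, which has smaller degree.
Hence $\dot Q=\dot P=0$. The coefficients of $P$ and $Q$ are thus first integrals
of \eqref{sys} which are rational in $t$. Their characteristic is $O(\log r)$
for almost every $z$, so they are constants by Theorem \ref{main}.
\end{proof}

\begin{remark}
Theorems \ref{key} and \ref{main} fail if $U$ is allowed to be an arbitrary
domain. In the variable $s=1/t$, the vector field of \eqref{sys} divided by $t$
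is $2X_1+sX_0-s^3\partial_s$. It is holomorphic and non-zero at $(z_0,0)$ for
every $z_0\ne0$. By the flow-box theorem there are two independent first
integrals which are holomorphic for $z$ near $z_0$ and $t$ near $\infty$. The
obstruction appears when the domain contains a whole orbit of \eqref{rot}, so
that the return map of Proposition \ref{desc} is defined.
\end{remark}

\end{document}
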